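\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathscr R}
\newcommand{\ee}{\mathbf e}
\newcommand{\pp}{\mathbf p}
\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{\Large\bfseries Globalisations of the coloured Jones and coloured Alexander polynomials: the largest rings for the intersection models at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}
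\maketitle

\begin{abstract}
At each level $N\geq2$, a braid determines two Laurent polynomials in two variables, the closed and the open graded intersection. For $N=2$, Anghel found the largest quotient ring in which the closed one is a link invariant. We study this problem at all levels, over the integers, assuming nothing except invariance. For the open intersection, the largest quotient is an explicit reduced ring extended by a finite ideal. This finite ideal can be non-zero, even at prime levels. For the closed intersection one relation suffices. It is necessary away from finitely many complex points, and it gives the largest quotient only for $N=2$. We also compute the invariants. The open one interpolates between the $N^{th}$ coloured Jones polynomial and the coloured Alexander polynomials of all orders dividing $N$, which answers a question of Anghel and Murakami.
\end{abstract}
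\tableofcontents

\section{Introduction}
The quantum group $U_q(sl(2))$ gives the coloured Jones polynomials for generic $q$ \cite{RT}, and the coloured Alexander (ADO) polynomials at roots of unity \cite{ADO}. Both families can be read off from the homology of configuration spaces. Following Lawrence \cite{Law} and Bigelow \cite{Big}, Anghel \cite{A1,A2} associated to a braid and a level $N$ a graded intersection which specialises to the $N^{th}$ member of either family. Before specialisation it depends on the braid, and she asked for the largest quotient of the coefficient ring in which it depends only on the closure. In \cite{A3} she answered this for the closed model at level $2$, where the ring is $\Z[x^{\pm\frac12},d^{\pm1}]/((d+1)(dx-1))$. She also showed that in this ring the open model interpolates between the Jones and Alexander polynomials.

At higher levels the closest work is that of Anghel and Murakami \cite{AM}, which concerns knots and rational coefficients. They determine the largest quotient $\widetilde\LL_N$ over which the braid action restricts to the first $N$ vectors of the Verma module, and show that the quantum trace of the restricted action is a knot invariant. They compute this invariant for prime $N$. For composite $N$ they compute its image in a smaller ring, and raise the possibility that it contains more than the coloured Jones and ADO polynomials.

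The ring $\widetilde\LL_N$ is stated in \cite{AM} to be the largest in which their trace is a knot invariant, and that trace is defined through the restricted action. The graded intersection needs no such action, so it might be an invariant over a ring where the action does not restrict. This does happen: for $N\geq3$ it is a knot invariant over a quotient strictly larger than $\widetilde\LL_N$ (Theorem \ref{T:sharp}). Anghel's question therefore requires a different argument.

\subsection{Main result}
We treat links, integer coefficients and every $N\geq2$.
\begin{itemize}
\item For the open model, we find the largest quotient without $\Z$-torsion in which it is a link invariant. The largest quotient of all differs from this one by a finite ideal.
\item For the closed model, we find the largest quotient by a principal ideal. It is the largest quotient of all exactly when $N=2$.
\item We compute both invariants in these rings, and show by examples that the qualifications above cannot be removed.
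\end{itemize}

\subsection{Description of the models}
Let $A=\Z[x^{\pm1},d^{\pm1}]$. For $\beta\in B_n$ and $\ii=(i_1,\dots,i_n)\in\Z_{\geq0}^n$, let $\langle\beta\rangle_\ii\in A$ be the corresponding diagonal coefficient of the Lawrence representation. Section \ref{S:def} gives an explicit formula. Let $w$ be the writhe of $\beta$ and $c$ the number of components of its closure $\hat\beta$, so that $w+n-c$ is even. Put $\nu=x^{N-1}d^{N(N-1)}$.

\begin{defn}[Intersection forms]\label{D:models}
The closed and the open form of level $N$ are
\begin{align*}
\Omega_N(\beta)&=\nu^{\frac{w+n-c}2}\sum_{0\leq i_1,\dots,i_n<N}d^{-(i_1+\dots+i_n)}\langle\beta\rangle_{i_1,\dots,i_n},\\
\Omega'_N(\beta)&=\nu^{\frac{w+n-c}2}\sum_{0\leq i_2,\dots,i_n<N}d^{-(i_2+\dots+i_n)}\langle\beta\rangle_{0,i_2,\dots,i_n}.
\end{align*}
Let $\RR_N\subseteq A$ be the ideal generated by all $\Omega_N(\beta)-\Omega_N(\gamma)$ with $\hat\beta=\hat\gamma$, and define $\RR'_N$ likewise from $\Omega'_N$.
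\end{defn}

Thus $A/\RR_N$ and $A/\RR'_N$ are the largest quotients in which the two forms are link invariants. The graded intersections of \cite{A2,A3} are computed by state sums of this kind, which we take as the definition. The monomial $\nu$ is the only one that specialises to the framing factors of both the coloured Jones and the coloured Alexander polynomial. The forms of \cite{A3} are $\nu^{c/2}\Omega_2$ and $\nu^{(c-1)/2}\Omega'_2$. We drop these units to avoid $x^{1/2}$. They depend only on the link, so they do not affect the relations.

\subsection{Invariants in the quotient ring}
Write $[k]_d=1+d+\dots+d^{k-1}$ and $(a;d)_k=\prod_{j=0}^{k-1}(1-ad^j)$, and let $\qb Nk_d$ be the Gaussian binomial coefficient. Put
\[
I_N=\left(\qb Nk_d\,(xd^{N-k};d)_k\ :\ 1\leq k\leq N-1\right),\qquad \LL_N=A/I_N,\qquad b_N=[N]_d\,(1-xd^{N-1}).
\]
The ring $\LL_N$ is reduced, has no $\Z$-torsion, and is an integral form of $\widetilde\LL_N$ (Section \ref{S:not}).

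\begin{thm}[The open model]\label{T:open}
For every $N\geq2$ we have $\RR'_N\subseteq I_N$, and the group $I_N/\RR'_N$ is finite. It is zero for $N=2$ and $N=3$.

In particular, $\LL_N$ is the largest quotient of $A$ without $\Z$-torsion in which $\Omega'_N$ is a link invariant.
\end{thm}

\begin{thm}[The closed model]\label{T:closed}
For every $N\geq2$ we have $\RR_N=b_N\,\mathfrak a_N$, where the ideal $\mathfrak a_N$ contains two coprime elements and hence has finitely many complex zeros. So $A/(b_N)$ is the largest quotient by a principal ideal in which $\Omega_N$ is a link invariant. Moreover, $\mathfrak a_N=A$ if and only if $N=2$.
\end{thm}

The case $N=2$ of Theorem \ref{T:closed} is the main theorem of \cite{A3}. There, one stabilisation of the unknot gives the necessary relation. At higher levels we encode braids by $N\times N$ transfer matrices. The key computation is that the commutator of the matrices of a crossing and of the half twist on three strands is strictly triangular, and that its entries next to the diagonal factor completely.

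\subsection{The explicit form of the invariants}
Let $\varphi_e=\varphi_e(d)$ be the $e^{th}$ cyclotomic polynomial. Let $J_N(L)\in\Z[d^{\pm1}]$ and $\Phi_e(L)\in A/(\varphi_e)$ be the coloured Jones and coloured Alexander polynomials, normalised as in Theorem \ref{T:known}. For each divisor $e>1$ of $N$, choose $\epsilon_e\in\Q[d]$ equal to $1$ at the primitive $e^{th}$ roots of unity and to $0$ at the other roots of $[N]_d$.

\begin{thm}[Interpolation at every level]\label{T:int}
Let $L=\hat\beta$ have $c$ components. In $A/(b_N)$ we have $\Omega_N(\beta)=[N]_{d^{-1}}J_N(L)$. In $\LL_N\subseteq\Q\otimes\LL_N$ we have
\begin{equation}\label{E:int}
\Omega'_N(\beta)=J_N(L)+\sum_{e\mid N,\ e>1}\Big(\frac Ne\Big)^{c-1}\epsilon_e\cdot\Big(\Phi_e(L)(x,d)-\Phi_e(L)(d^{1-N},d)\Big).
\end{equation}
\end{thm}

For prime $N$ one can take $\epsilon_N=1$, and \eqref{E:int} is the formula of \cite{AM}. For composite $N$ it answers their question: the invariant in $\widetilde\LL_N$ is determined by $J_N$ and the $\Phi_e$ with $e\mid N$.

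\subsection{The limits of maximality}
The most direct generalisation of \cite{A3} would be that $\RR'_N=I_N$ and $\RR_N=(b_N)$ for all $N$. Both statements are false.

\begin{thm}[Sharpness]\label{T:sharp}\leavevmode
\begin{enumerate}
\item If $N=2^a-1$ with $a\geq3$, then $\RR'_N\neq I_N$. This includes the prime levels $7$, $31$ and $127$.
\item If $N\equiv1\pmod{2t}$ for some odd $t\geq3$, then $\mathfrak a_N$ has a complex zero.
\item On braids whose closures are knots, $\Omega'_N$ is an invariant modulo
\[
I_N\cap\big((x;d)_N,\ (xd^{N-1})^N-1\big).
\]
For $N\geq3$ this ideal is strictly smaller than $I_N$, even over $\Q$.
\end{enumerate}
\end{thm}

\subsection{Further work}
We do not determine the finite group $I_N/\RR'_N$ for $N\geq4$, or the ideal $\mathfrak a_N$ for $N\geq3$. We also do not know whether the ideal in Theorem \ref{T:sharp}(3) is optimal for knots over $\Q$.

\subsection*{Structure of the paper}
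Section \ref{S:not} decomposes the ideal $I_N$, and Section \ref{S:def} sets up the state sums. Section \ref{S:rel} derives relations that invariance forces. We prove invariance in Section \ref{S:inv}, maximality in Section \ref{S:max} and Theorem \ref{T:int} in Section \ref{S:int}. Section \ref{S:ex} contains the examples, which complete Theorem \ref{T:closed} and prove Theorem \ref{T:sharp}.

\section{Notations}\label{S:not}
We fix $N\geq2$ and put
\[
y=x^{-1},\qquad p=d^{-1},\qquad z=xd^{N-1},\qquad b_i=[i]_d\,(1-xd^{i-1}).
\]
Then $\nu=yz^N$ and $(xd^{N-k};d)_k=(z;p)_k$. We write $f\mapsto f^\star$ for the involution of $A$ sending $x,d$ to $y,p$, and $\doteq$ for equality up to a unit. Note that $b_i^\star\doteq b_i$.

\begin{lem}\label{L:gcd}
For $1\leq k\leq N-1$, the ideal of $\Z[d^{\pm1}]$ generated by $\qb N1_d,\dots,\qb Nk_d$ is generated by $\Psi_k=\prod_{e\mid N,\ e>k}\varphi_e$.
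\end{lem}
\begin{proof}
The polynomial $\qb Nj_d$ is the product of those $\varphi_f$ with $(j\bmod f)>(N\bmod f)$. So $\Psi_k$ divides it for $1\leq j\leq k$.

Let $\mathfrak n$ be a maximal ideal of $\Z[d^{\pm1}]$, with residue characteristic $\ell$, modulo which $d$ has order $h$. Then $\varphi_f\in\mathfrak n$ only if $f$ has the form $h\ell^a$. Let $j$ be the largest among $1$ and the numbers $h\ell^a\leq k$ dividing $N$. Suppose that $\varphi_f\in\mathfrak n$ divides $\qb Nj_d$. Then $f\nmid j$, so $j$ is a proper divisor of $f$. Now $N\bmod f$ is a multiple of $j$ and is smaller than $j$, so $f\mid N$. The choice of $j$ gives $f>k$. Hence $\qb Nj_d/\Psi_k\notin\mathfrak n$.
\end{proof}

Over $\Q$, the next decomposition is found in \cite{AM}.

\begin{prop}\label{P:dec}
In $A$ we have
\begin{equation}\label{E:dec}
I_N=(1-z)\cap(\varphi_N)\cap\bigcap_{e\mid N,\ 1<e<N}(\varphi_e,\ x^e-1).
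\end{equation}
In particular $\LL_N$ is reduced and has no $\Z$-torsion, and $I_N\subseteq(\varphi_N\cdot(1-z))$.
\end{prop}
\begin{proof}
Modulo $\varphi_e$ we have $(z;p)_e=1-z^e=1-x^e$. Also $\varphi_e$ divides $\qb Nk_d$ when $e\mid N$ and $0<k<e$. So the generators of $I_N$ lie in the intersection.

Conversely, let $f$ lie in the intersection. After multiplying by a power of $z$, we can write $f=\sum_{k\geq0}a_k(d)\,(z;p)_k$. From $f\in(1-z)$ we get $a_0=0$. From $f\in(\varphi_N)$ we get $\varphi_N\mid a_k$ for all $k$. From $f\in(\varphi_e,x^e-1)$ we get $\varphi_e\mid a_k$ for $k<e$. Hence $\Psi_k\mid a_k$ for $1\leq k\leq N-1$, and $\Psi_{N-1}=\varphi_N$ divides the later coefficients. Lemma \ref{L:gcd} gives $\Psi_k\,(z;p)_k\in I_N$, so $f\in I_N$.

The quotient by each ideal on the right of \eqref{E:dec} is reduced and has no $\Z$-torsion, which gives the same properties for $\LL_N$.
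\end{proof}

\section{Definition of the intersection forms}\label{S:def}
\subsection{The braid action}
Let $V$ be the free $A$-module with basis $v_0,v_1,\dots$, and put $f_{j,k}=\qb{j+k}k_d(xd^j;d)_k$, so that $f_{j,1}=b_{j+1}$. The generators $\sigma_a^{-1}$ and $\sigma_a$ of $B_n$ act on the factors $a,a+1$ of $V^{\otimes n}$ by
\begin{align}
T(v_i\otimes v_j)&=\sum_{k=0}^if_{j,k}\,(xd^j)^{i-k}\ v_{j+k}\otimes v_{i-k},\label{E:T}\\
T^{-1}(v_i\otimes v_j)&=\sum_{k=0}^jf^\star_{i,k}\,(yp^i)^{j-k}\,d^{ij-(j-k)(i+k)}\ v_{j-k}\otimes v_{i+k}.\label{E:Tinv}
\end{align}
This is the $R$-matrix of Jackson and Kerler \cite{JK} on the generic Verma module, with $x=s^{-2}$ and $d=q^2$. Their coefficient from $v_\ii$ to $v_{\mathbf j}$ is ours multiplied by $g(\mathbf j)/g(\ii)$, where $g(\ii)=d^{\sum_{a<b}i_ai_b}x^{-\frac12\sum_aai_a}$. Martel \cite{Mar} identified this representation with the Lawrence representation.

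We let $\langle\beta\rangle_\ii$ be the coefficient of $v_\ii=v_{i_1}\otimes\dots\otimes v_{i_n}$ in $\beta v_\ii$. Rescaling the basis does not change it. The last monomial in \eqref{E:Tinv} is removed by such a rescaling, so
\begin{equation}\label{E:mirror}
\langle\beta^\star\rangle_{i_n,\dots,i_1}=\big(\langle\beta\rangle_{i_1,\dots,i_n}\big)^\star,
\end{equation}
where $\beta\mapsto\beta^\star$ is the automorphism $\sigma_a\mapsto\sigma_{n-a}^{-1}$.

\begin{rmk}
The ideal of \cite{AM} is generated by the $f_{j,k}$ with $j,k<N\leq j+k$. Those with $j+k=N$ are the generators of $I_N$, and all of them lie in the right side of \eqref{E:dec}. Hence $\Q\otimes\LL_N=\widetilde\LL_N$.
\end{rmk}

\subsection{Specialisations}
We use the following known result.

\begin{thm}[\cite{RT,ADO}; see also \cite{A1}]\label{T:known}
The images of $\Omega'_N(\beta)$ in $A/(1-z)=\Z[d^{\pm1}]$ and in $A/(\varphi_N)$ depend only on $L=\hat\beta$. We denote them by $J_N(L)$ and $\Phi_N(L)$. Up to the factor $\nu^{(1-c)/2}$, they are the $N^{th}$ coloured Jones and coloured Alexander polynomials, with value $1$ on the unknot. In both quotients $\Omega_N(\beta)=[N]_p\,\Omega'_N(\beta)$.
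\end{thm}

The last assertion expresses the fact that the partial quantum trace is a scalar. The next factorisation is due to Willetts \cite{W} and Martel and Willetts \cite{MW}. We include the proof in our normalisation.

\begin{lem}\label{L:fact}
Let $d$ be a root of unity of order $e\geq2$, and write each index as $i=i'+ei''$ with $0\leq i'<e$. Then
\[
\langle\beta\rangle_\ii(x,d)=\langle\beta\rangle_{\ii'}(x,d)\cdot\langle\beta\rangle_{\ii''}(x^e,1).
\]
\end{lem}
\begin{proof}
By the $q$-Lucas theorem, $f_{j,k}=0$ if $j'+k'\geq e$. Otherwise $f_{j,k}=f_{j',k'}\binom{j''+k''}{k''}(1-x^e)^{k''}$. Consider a remaining term of \eqref{E:T}. If $k'>i'$, it increases the sum of the first digits by $e$. If $k'\leq i'$, it preserves this sum, and its coefficient is the coefficient for $(i',j',k')$ at $(x,d)$ times the coefficient for $(i'',j'',k'')$ at $(x^e,1)$.

So each weight space, which has finite rank, is filtered by the sum of the first digits. The associated graded representation is the tensor product of the two representations in the statement, and it has the same diagonal coefficients.
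\end{proof}

\section{Stabilisations and the half twist}\label{S:rel}
\subsection{Transfer matrices}
For $\beta\in B_n$ with $n\geq2$, define a matrix with indices $0\leq i,j<N$ by
\[
M(\beta)_{ij}=\sum_{0\leq k_2,\dots,k_{n-1}<N}p^{k_2+\dots+k_{n-1}+j}\,\langle\beta\rangle_{i,k_2,\dots,k_{n-1},j}.
\]
For the braid with one strand, let $M$ be the identity. Let $\ee_i$ be the coordinate row vectors, $\pp=(1,p,\dots,p^{N-1})$, and $\one$ the column of ones. The two sums in Definition \ref{D:models} are $\pp M(\beta)\one$ and $\ee_0M(\beta)\one$.

For $\gamma\in B_m$, let $\beta\#\gamma\in B_{n+m-1}$ be the product of $\beta$ on the first $n$ strands and $\gamma$ on the last $m$. The action preserves the sum of the indices, so
\[
\langle\beta\#\gamma\rangle_{i_1,\dots,i_{n+m-1}}=\langle\beta\rangle_{i_1,\dots,i_n}\,\langle\gamma\rangle_{i_n,\dots,i_{n+m-1}},\qquad M(\beta\#\gamma)=M(\beta)M(\gamma).
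\]
Hence the $A$-span $\mathscr A$ of the matrices $M(\beta)$ is an algebra. The matrix $S=M(\sigma_1)$ is upper triangular, with
\begin{equation}\label{E:S}
S_{ij}=p^j\qb ji_p(yp^i;p)_{j-i}\,y^ip^{i^2}\qquad(i\leq j).
\end{equation}
Its determinant is a unit, so $S^{-1}\in\mathscr A$ by the Cayley--Hamilton theorem. Put $D=(\nu S-1)\one$. The last two rows of $S$ give
\begin{equation}\label{E:D}
D_{N-1}=0,\qquad D_{N-2}=zd^{N-1}\big(1+p[N-1]_p(1-yp^{N-2})\big)-1=-b_N.
\end{equation}

\begin{lem}\label{L:stab}
For every $W\in\mathscr A$ we have $\ee_0WD\in\RR'_N$ and $\pp WD\in\RR_N\cap\RR'_N$.
\end{lem}
\begin{proof}
The braid $\beta\#\sigma_1$ is a positive stabilisation of $\beta$. The changes in $\Omega'_N$ and $\Omega_N$ are unit multiples of $\ee_0M(\beta)D$ and $\pp M(\beta)D$. Finally, $\pp=\ee_0M(\mathbb I_2)$ for the trivial braid $\mathbb I_2\in B_2$.
\end{proof}

\subsection{Stabilised unknots}
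\begin{prop}\label{P:rel}
The ideal $\RR'_N$ contains
\[
\rho_1=(x;d)_N+z^N-1,\qquad\rho_2=\big(1+(-1)^Nd^{\binom N2}\big)(x;d)_N,\qquad\rho_3=[N]_d\,(z^{N-1}-1),
\]
and $\RR_N$ contains $\rho_3$.
\end{prop}
\begin{proof}
We have three identities of row vectors:
\[
\ee_0S=\big(p^j(y;p)_j\big)_j,\qquad\big(d^i(x;d)_i\big)_i\,S=\ee_0,\qquad\pp^\star S=\pp.
\]
The first is read off from \eqref{E:S}. Since $(x;d)_i=(-x)^id^{\binom i2}(y;p)_i$, the second and third reduce to
\[
\sum_{i=0}^j(-1)^ip^{\binom i2}\qb ji_p=\delta_{j0},\qquad\sum_{i=0}^j\qb ji_p\frac{y^ip^{i^2-i}}{(y;p)_i}=\frac1{(y;p)_j}.
\]
These are the $q$-binomial theorem and a limit of the $q$-Chu--Vandermonde sum \cite[Appendix II]{GR}. By telescoping, $\sum_{j<N}d^j(x;d)_j=y\,(1-(x;d)_N)$. Therefore
\[
\ee_0S^{-1}D=y\rho_1,\qquad\ee_0D=-z^N\rho_1^\star,\qquad\pp S^{-1}D=\nu[N]_p-[N]_d=\rho_3.
\]
Now apply Lemma \ref{L:stab}, and note that $\rho_2=\rho_1+z^N\rho_1^\star$.
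\end{proof}

\subsection{The half twist}
Let $\Delta=\sigma_1\sigma_2\sigma_1\in B_3$, and consider the commutators
\[
U^+=\big[M(\Delta),M(\sigma_1)\big],\qquad U^-=\big[M(\Delta^{-1}),M(\sigma_1^{-1})\big]\quad\text{in }\mathscr A.
\]

\begin{prop}\label{P:comm}
The matrix $U^+$ is strictly upper triangular and $U^-$ is strictly lower triangular. For $1\leq i\leq N-1$,
\[
U^+_{i-1,i}\doteq U^-_{i,i-1}\doteq b_i\,b_N.
\]
\end{prop}
\begin{proof}
For $\kappa\in\{p,d\}$ put
\[
G_{ij}=\kappa^j\langle\sigma_1^{-1}\rangle_{i,j},\qquad H_{ij}=\sum_{k<N}\kappa^{k+j}\langle\Delta^{-1}\rangle_{i,k,j}.
\]
For $\kappa=p$ we have $[H,G]=U^-$. For $\kappa=d$, by \eqref{E:mirror}, the transposes of $H^\star$ and $G^\star$ are the conjugates of $M(\Delta)$ and $M(\sigma_1)$ by $\mathrm{diag}(p^i)$. So it is enough to treat $[H,G]$.

Applying \eqref{E:T} three times gives
\begin{equation}\label{E:Delta}
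\langle\Delta^{-1}\rangle_{i,k,j}=\sum_{\substack{\alpha,\alpha'\geq0\\ \alpha+\alpha'=i-j}}f_{k,\alpha}\,f_{j,\alpha'}\,f_{j+\alpha',\alpha}\ (xd^k)^{j+\alpha'}(xd^j)^j(xd^{j+\alpha'})^k.
\end{equation}
Thus $H$ is lower triangular, as is $G$, and $[H,G]$ is strictly lower triangular. Put $\theta_i=\kappa^ix^id^{i^2}$. Fix $i$, and let $s=\theta_i/\theta_{i-1}=\kappa xd^{2i-1}$ and $\mu_k=p^{k-1}b_k=[k]_p-x[k]_d$. Then
\begin{gather*}
G_{ii}=\theta_i,\qquad G_{i,i-1}=b_i\theta_{i-1},\qquad H_{ii}=\theta_ix^i[N]_{sd},\qquad H_{i-1,i-1}=\theta_{i-1}x^{i-1}[N]_{sp},\\
H_{i,i-1}=b_i\theta_{i-1}x^{i-1}\Big(x[N]_{sd}+\sum_{k<N}\mu_{k+1}s^k\Big).
\end{gather*}
It follows that
\begin{align*}
[H,G]_{i,i-1}&=G_{i,i-1}(H_{ii}-H_{i-1,i-1})+(\theta_{i-1}-\theta_i)H_{i,i-1}\\
&=b_i\theta_{i-1}^2x^{i-1}\Big(x[N]_{sd}-[N]_{sp}+(1-s)\sum_{k<N}\mu_{k+1}s^k\Big).
\end{align*}
Since $\mu_0=0$ and $\mu_{k+1}-\mu_k=p^k-xd^k$, summation by parts gives
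\[
(1-s)\sum_{k<N}\mu_{k+1}s^k=[N]_{sp}-x[N]_{sd}-\mu_Ns^N.
\]
Hence $[H,G]_{i,i-1}=-b_i\theta_{i-1}^2x^{i-1}\mu_Ns^N\doteq b_ib_N$.
\end{proof}

By \eqref{E:D} and Proposition \ref{P:comm}, the vector $(U^+)^{N-2}D$ has only one non-zero entry, in position $0$. Lemma \ref{L:stab} then gives
\begin{equation}\label{E:rho4}
\rho_4:=b_N^{\,N-1}\,b_1b_2\cdots b_{N-2}\ \doteq\ \pp\,(U^+)^{N-2}D\ \in\ \RR_N\cap\RR'_N.
\end{equation}

\section{Invariance under the Markov moves}\label{S:inv}
\begin{prop}\label{P:inv}
Let $e>1$ divide $N$, and let $L=\hat\beta$. Then
\[
\Omega_N(\beta)\equiv0\pmod{\varphi_e},\qquad\Omega'_N(\beta)\equiv(N/e)^{c-1}\,\Phi_e(L)\pmod{(\varphi_e,\,x^e-1)}.
\]
Consequently $\RR_N\subseteq(b_N)$ and $\RR'_N\subseteq I_N$.
\end{prop}
\begin{proof}
Work modulo $\varphi_e$. By Lemma \ref{L:fact}, each sum in Definition \ref{D:models} is the corresponding sum of level $e$ times the sum of level $N/e$ evaluated at $(x^e,1)$. The closed sum of level $e$ vanishes by Theorem \ref{T:known}, since $[e]_p=0$.

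If also $x^e=1$, the framing monomials of levels $N$ and $e$ both equal $y$. At $(1,1)$ the operator $T$ is the flip. So the open sum of level $N/e$ counts the labellings of the components of $L$ by $0,\dots,N/e-1$ in which the first component has label $0$. There are $(N/e)^{c-1}$ of them.

Together with Theorem \ref{T:known}, this shows that $\Omega'_N$ is invariant modulo each ideal in \eqref{E:dec}. It also shows that $\Omega_N$ is invariant modulo each prime factor of the square-free element $b_N$.
\end{proof}

\section{Maximality of the quotient rings}\label{S:max}
\subsection{The closed model}
Write $\RR_N=b_N\mathfrak a_N$. By Proposition \ref{P:rel} and \eqref{E:rho4}, the ideal $\mathfrak a_N$ contains $[N-1]_z$ and $b_N^{N-2}b_1\cdots b_{N-2}$. The prime factors of the first element are cyclotomic polynomials in $z$ other than $z-1$. Those of the second are cyclotomic polynomials in $d$ and elements $1-xd^i$. So the two elements are coprime. For $N=2$ they equal $1$.

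This proves Theorem \ref{T:closed}, except for the inequality $\mathfrak a_N\neq A$ for $N\geq3$, which we prove in Section \ref{SS:dual}.

\subsection{Roots of unity of small order}
For the open model, one family of points needs more than the relations $\rho_1,\dots,\rho_4$.

\begin{lem}\label{L:small}
Let $(x,d)\in(\C^*)^2$, where $d$ has order $e$ with $1<e<N$, and $x^e\neq1$. Then $(x,d)$ is not a zero of $\RR'_N$.
\end{lem}
\begin{proof}
Suppose that it is a zero, and evaluate everything there. Write $N=em+r$ with $0\leq r<e$, and put $\eta=y^e=z^{-e}\neq1$.

\emph{Step 1: a divisibility relation.} By Lemma \ref{L:fact},
\begin{equation}\label{E:SC}
S_{ij}=S_{i'j'}\,C_{i''j''},\qquad C_{ab}=\binom ba(1-\eta)^{b-a}\eta^a.
\end{equation}
The matrix $C$ represents the substitution $t\mapsto1-\eta+\eta t$ on polynomials. Hence, for $k\geq1$,
\[
(S^k)_{0j}=(S^k)_{0j'}\,(1-\eta^k)^{j''}.
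\]
The closure of $\sigma_1\cdots\sigma_k$ is the unknot. Invariance at level $N$ gives $\sum_{j<N}(S^k)_{0j}=x^kz^{-Nk}$. Theorem \ref{T:known} at level $e$ gives $\sum_{j<e}(S^k)_{0j}=x^k\eta^k$. Summing the geometric series over $j''<m$, we obtain
\begin{equation}\label{E:div}
1-z^{-Nk}=(1-\eta^k)^m\Big(1-y^k\sum_{j<r}(S^k)_{0j}\Big).
\end{equation}

\emph{Step 2: we have $m=1$ and $1\leq r\leq e-2$.} Suppose that $m\geq2$. If $r=0$, then by \eqref{E:div} all powers $\eta^k$ are roots of the non-zero polynomial $(1-t)^m+t^m-1$. If $r\neq0$, then $\rho_3=0$ gives $z^{N-1}=1$. In both cases $\eta$ and $x$ are roots of unity, so the last factor in \eqref{E:div} is an algebraic integer.

Choose $k$ such that $\eta^k$ has prime order $\ell$, and put $\xi=z^{-Nk}$. Then $\xi\neq1$. For $r=0$ this follows from \eqref{E:div}, and for $r\neq0$ it follows from $\xi^e=z^{-ke}=\eta^k$. For a valuation $v$ with $v(\ell)=1$ we have $v(1-\eta^k)=\frac1{\ell-1}$ and $v(1-\xi)\leq\frac1{\ell-1}$. This contradicts \eqref{E:div}.

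So $m=1$, and $r\geq1$ because $e<N$. If $r=e-1$, then $N$ is odd and $\binom N2\equiv1\pmod e$. This gives $\rho_2=(1-d)(x;d)_N\neq0$, so $r\leq e-2$.

\emph{Step 3: the commutators.} We now know that $b_N\neq0$ and $b_1,\dots,b_{e-1}\neq0$. Let $\mathscr C$ be the space of complex row vectors $\mathbf c$ with $\mathbf cWD=0$ for all $W\in\mathscr A$. It is stable under right multiplication by $\mathscr A$, and it contains $\ee_0$ by Lemma \ref{L:stab}.

By Lemma \ref{L:fact}, \eqref{E:mirror} and \eqref{E:Delta}, the $(i,j)$ entries of $M(\Delta)$ and $S$ vanish unless $i'\leq j'$ and $i''\leq j''$. So $U^+_{ij}=0$ unless $j'+j''>i'+i''$. Since $r\leq e-2$, the only index $j<N$ with $j'+j''\geq e-1$ is $e-1$. Hence $\ee_0(U^+)^{e-1}$ is a multiple of $\ee_{e-1}$, and it is non-zero by Proposition \ref{P:comm}. By the same proposition, the vectors $\ee_{e-1}(U^-)^k$ with $0\leq k<e$ have the same span as $\ee_0,\dots,\ee_{e-1}$. So all of these lie in $\mathscr C$, and
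\[
D_i=(SD)_i=0\qquad\text{for }i<e.
\]
If $r=1$, this contradicts $D_{e-1}=D_{N-2}=-b_N$. If $r\geq2$, then \eqref{E:SC} and \eqref{E:D} give
\[
(SD)_{r-2}=S_{r-2,N-2}\,D_{N-2}=-S_{r-2,r-2}\,(1-\eta)\,b_N\neq0,
\]
which is again a contradiction.
\end{proof}

\subsection{The open model in characteristic zero}
\begin{prop}\label{P:Q}
The ideals $\RR'_N$ and $I_N$ generate the same ideal of $\C[x^{\pm1},d^{\pm1}]$.
\end{prop}
\begin{proof}
Let $P=(x_0,d_0)$ be a complex zero of $\RR'_N$, and let $\RR'_P$ be the ideal that $\RR'_N$ generates in the local ring at $P$. By Proposition \ref{P:inv}, it suffices to show that $I_N\subseteq\RR'_P$. This holds as soon as $\varphi_N\cdot(1-z)\in\RR'_P$. Let $z_0=z(P)$, and let $e\leq\infty$ be the order of $d_0$.

\emph{Case 1: $z_0=1$.} The relation $\rho_3$ gives $[N]_d(1-z)\in\RR'_P$. This is enough unless $e\mid N$ and $1<e<N$. In that case $(x_0;d_0)_{N-1}=0$, so
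\[
\rho_1/(1-z)=(x;d)_{N-1}-[N]_z
\]
takes the value $-N$ at $P$. Hence $1-z\in\RR'_P$.

\emph{Case 2: $z_0\neq1$ and $(x_0;d_0)_N=0$.} From $\rho_1(P)=0$ we get $z_0^N=1$, so $z_0^{N-1}\neq1$. Then $\rho_3$ gives $[N]_d\in\RR'_P$. Hence $e\mid N$, $e>1$ and $d-d_0\in\RR'_P$. If $e=N$ we are done. Otherwise, modulo $d-d_0$,
\[
\rho_1\equiv(1-x^e)^{N/e}+x^N-1.
\]
We have $x_0^e=1$ and $N/e\geq2$, so this has a simple zero at $x_0$. Thus $\RR'_P$ is the maximal ideal, which contains $I_N$ by \eqref{E:dec}.

\emph{Case 3: $(x_0;d_0)_N\neq0$.} The relation $\rho_2$ gives $1+(-1)^Nd^{\binom N2}\in\RR'_P$. This polynomial has simple roots, so $e$ is finite and $d-d_0\in\RR'_P$. If $e=N$ we are done. If $e=1$ or $e>N$, then $b_1,\dots,b_N$ are non-zero at $P$, contrary to \eqref{E:rho4}. If $1<e<N$, then $x_0^e\neq1$, contrary to Lemma \ref{L:small}.
\end{proof}

\subsection{Proof of Theorem \ref{T:open}}
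By Proposition \ref{P:Q}, the finitely generated $A$-module $I_N/\RR'_N$ is killed by a positive integer $h$. Write $\rho_i=\varphi_N\cdot(1-z)\,Q_i$ for $i=1,2$. Since $I_N\subseteq(\varphi_N\cdot(1-z))$, the module is also killed by $Q_1$ and $Q_2$. It is enough to show that the ring $A/(h,Q_1,Q_2)$ is finite. For this we check that $Q_1$ and $Q_2$ have finitely many common zeros over each field $\overline{\mathbb F}_\ell$.

The zero set of $Q_2$ is a finite union of curves $d=d_0$ and $xd^i=1$, with $0\leq i\leq N-2$. On a curve of the second kind, $\rho_1=d^{N(N-1-i)}-1$ is not identically zero. For the first kind, the coefficients of $x,\dots,x^{N-1}$ in $\rho_1/\varphi_N$ are unit multiples of the $\qb Nk_d/\varphi_N$. These generate the unit ideal by Lemma \ref{L:gcd}, so $Q_1$ does not vanish identically on $d=d_0$. Hence $I_N/\RR'_N$ is finite.

For $N=2$ we have $I_2=(b_2)$ and $\rho_3=-b_2$. For $N=3$ we have $I_3=(b_3)$, and
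\[
\rho_1=-x\,b_3\,(1+z-xd),\qquad\rho_3=-b_3\,(1+z)
\]
give $b_3\in\RR'_3$. Finally, $\LL_N$ has no $\Z$-torsion, and $I_N$ maps to zero in any quotient of $A/\RR'_N$ without $\Z$-torsion. \qed

\section{Formulas for the invariants as interpolations}\label{S:int}
We prove Theorem \ref{T:int}. The formula for $\Omega_N$ holds modulo $1-z$ by Theorem \ref{T:known}. Both of its sides vanish modulo the other prime factors of $b_N$, by Proposition \ref{P:inv}.

In \eqref{E:int}, changing the lift of $\Phi_e(L)$ to $A$ changes the right side by a multiple of $\epsilon_e\varphi_e\cdot(1-z)$, and hence of $b_N\in I_N$. So that side is well defined. By Proposition \ref{P:dec}, it suffices to compare the two sides modulo each ideal in \eqref{E:dec}.

Modulo $1-z$, both sides equal $J_N(L)$. Modulo the ideal attached to a divisor $e>1$, the left side is $(N/e)^{c-1}\Phi_e(L)(x,d)$, by Proposition \ref{P:inv} if $e<N$ and by Theorem \ref{T:known} if $e=N$. The difference between the right and left sides is therefore
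\[
J_N(L)-(N/e)^{c-1}\,\Phi_e(L)(d^{1-N},d)\pmod{\varphi_e}.
\]
Both terms are the value of $\Omega'_N(\beta)$ at $x=d^{1-N}$ modulo $\varphi_e$, so the difference is zero. \qed

\section{Examples}\label{S:ex}
In the first three examples, one of the forms is constant over a ring in which $b_N\neq0$.

\subsection{The closed model for $N\geq3$}\label{SS:dual}
Work over $(\Z/(N-1))[\varepsilon]/(\varepsilon^2)$, with $d=1$ and $x=1+\varepsilon$. Then $\nu=1$ and $b_N=-\varepsilon\neq0$. If $\tau$ is the flip, then $T=\tau(1+\varepsilon X)$ and $T^{-1}=(1-\varepsilon X)\tau$, where
\[
X(v_i\otimes v_j)=i\,v_i\otimes v_j-(j+1)\,v_{i-1}\otimes v_{j+1},\qquad v_{-1}=0.
\]
The constant term of $\Omega_N(\beta)$ is $N^c=1$. The coefficient of $\varepsilon$ is a signed sum over the crossings, with $X$ inserted at one crossing and flips elsewhere.

The first term of $X$ contributes $N^{c-1}\binom N2$. The second contributes only at a crossing of a component with itself. Such a crossing cuts the component into two loops with labels $j$ and $j+1$. Both loops go around the braid axis, so $0\leq j\leq N-2$, and the contribution is $-N^{c-1}\binom N2$.

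So only the crossings between distinct components remain. Their number is even, and the total is divisible by $N-1$. Hence $\Omega_N(\beta)=1$ for all $\beta$, and $b_N\notin\RR_N$. This completes the proof of Theorem \ref{T:closed}.

\subsection{The open model in characteristic two}
Let $N=2^a-1$ with $a\geq3$, and let $F$ be the field with $2^{a-1}$ elements. Then $u^N=u$ for all $u\in F$. Take $d=1$ and $x\in F\setminus\{0,1\}$, so that $\nu=1$ and $b_N=1-x\neq0$.

We first work over $\Z[x^{\pm1}]$ with $d=1$. Identify $v_i\otimes v_j$ with $t_1^it_2^j/(i!\,j!)$. Then $T$ is the substitution $t_1\mapsto(1-x)t_1+xt_2$, $t_2\mapsto t_1$, so $\beta$ acts through its Burau matrix $B$. By MacMahon's master theorem \cite{Mac}, $\langle\beta\rangle_{0,i_2,\dots,i_n}$ is the coefficient of $t_2^{i_2}\cdots t_n^{i_n}$ in $1/E$, where
\[
E=\det\big(1-\mathrm{diag}(0,t_2,\dots,t_n)\,B\big).
\]
The polynomial $E$ has constant term $1$ and degree at most $1$ in each variable.

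Now reduce to $F$. We have $E^{N+1}\equiv1$ modulo $(t_2^{N+1},\dots,t_n^{N+1})$, so we may replace $1/E$ by $E^N$. The coefficients of $1,t,\dots,t^{N-1}$ in $(\alpha+\alpha't)^N$ add up to $(\alpha+\alpha')^N-(\alpha')^N$. Applying this to each variable gives
\[
\Omega'_N(\beta)=\sum_{Y\subseteq\{2,\dots,n\}}(-1)^{|Y|}E_Y^{\,N},
\]
where $E_Y\in F$ is obtained from $E$ by taking the coefficient of $t_b$ for $b\in Y$ and setting the other variables to $1$. Since $E_Y^N=E_Y$, the sum is the constant term of $E$. So $\Omega'_N(\beta)=1$ for all $\beta$, and $b_N\in I_N\setminus\RR'_N$. This proves Theorem \ref{T:sharp}(1).

\subsection{A complex point for the closed model}
Let $t\geq3$ be odd and $N=2tm+1$. Take $d$ of order $2t$ and $x=-d$. Then $x^t=1$, $\nu=1$ and $b_N=1-x\neq0$. We have $f_{j,k}=0$ for $k\geq2t$, and $f_{j,k}=(d^{2j+2};d^2)_k/(d;d)_k$ for $k<2t$.

Write indices as $i=i'+ti''$ with $0\leq i'<t$. Then $f_{j,k}=f_{j',k}$, and this vanishes if $j'+k\geq t$. As in Lemma \ref{L:fact}, the terms of \eqref{E:T} with $k>i'$ do not affect diagonal coefficients. Each remaining term exchanges $i''$ and $j''$. Its coefficient is the one for $(i',j',k)$ multiplied by
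\[
(-1)^{i''j''}\cdot(-1)^{i''j'+j''(i'-k)}.
\]
The second sign is removed by rescaling $v_\ii$ by $(-1)^{\sum_{a<b}i''_ai'_b}$.

So $\langle\beta\rangle_\ii=0$ unless $\ii''$ is constant on each component. In that case it equals $\langle\beta\rangle_{\ii'}$ times a sign $(-1)^{(h-1)i''}$ for each component with $h$ strands. The weights $p^{ti''}$ change this sign to $(-1)^{i''}$.

Now fix $\ii'$ and sum over $\ii''$. On a component where $\ii'$ is not identically zero, $i''$ runs over $0,\dots,2m-1$, and the signs cancel. On any other component $i''$ runs over $0,\dots,2m$, and the signs add up to $1$. Hence $\Omega_N(\beta)=\langle\beta\rangle_{0,\dots,0}=1$ for all $\beta$. This proves Theorem \ref{T:sharp}(2).

\subsection{Knots}
Let $\hat\beta$ be a knot, and let $\Sigma_N(\beta)=\ee_0M(\beta)\one$ be the open sum of level $N$. We use the divisibility behind the convergence of Willetts' series \cite{W}. Expand $\Sigma_N(\beta)$ over labellings of the arcs of the diagram. Along the knot the label starts at $0$. By \eqref{E:T} and \eqref{E:Tinv}, a step from $j$ up to $j+k$ carries a factor $(xd^j;d)_k$. So a labelling which reaches a value at least $t$ has weight divisible by $1-xd^{t-1}$.

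Hence $\Sigma_N(\beta)\equiv\Sigma_t(\beta)$ modulo $1-xd^{t-1}$, for $1\leq t\leq N$. The framing monomial of level $t$ is congruent to $y$ modulo this element. By Theorem \ref{T:known}, and trivially for $t=1$, the polynomial $y^{(w+n-1)/2}\Sigma_N(\beta)$ is a knot invariant modulo each $1-xd^{t-1}$. So it is a knot invariant modulo their product $(x;d)_N$. Since $\nu=yz^N$, the form $\Omega'_N$ is a knot invariant modulo $((x;d)_N,\,z^N-1)$, and therefore modulo the intersection of this ideal with $I_N$.

For $N\geq3$, take $x=1$ and $d$ of order $N(N-1)$. This point is a zero of $(x;d)_N$ and of $z^N-1$, but not of $b_N\in I_N$. This proves Theorem \ref{T:sharp}(3).

\end{document}
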